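# The piston dispersive shock wave for arbitrary start-up and large initial disturbances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dispersive shock wave (DSW) driven by a piston in a fluid governed by the defocusing nonlinear Schrödinger equation is usually described by Whitham averaging, with the conditions at the piston assumed. Here that description is proved and shown to be independent of how the flow is started. An impenetrable piston may follow any twice continuously differentiable path before settling at a constant speed. The initial state may be any $H^2$ disturbance of the fluid at rest, with no restriction on its size, rate of decay or soliton content. The local long-time limits are determined along every ray, including the shock edges and the case of critical piston speed. The instantaneous force on the piston converges to an explicit value.

---

Piston-driven dispersive shock waves (DSWs) have been observed in nonlinear optics [1] and recently in a one-dimensional Bose gas, where both edge speeds were measured [2]. The theory behind these experiments is that of Hoefer, Ablowitz and Engels [3]. They found that a slow piston is separated from the DSW by a plateau, which gives way to a periodic wave with vacuum points above twice the sound speed. Their construction assumes a simple wave solution of the Whitham equations, a vacuum condition and a condition on the wave velocity. These assumptions were tested numerically.

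Modulation theory has since been applied to nonuniform piston motion [4,5]. Rigorous results for the nonlinear Schrödinger (NLS) equation have come from Riemann–Hilbert analysis of initial value problems on the line. They cover pure steps between two plane waves [6,7], and smooth data that tend rapidly to a plane wave on one side and to zero on the other [8,9]. They give phases and error rates, but they rely on explicit or smooth scattering data. Such data are not available after a general acceleration of the piston, or for a disturbance known only to be square integrable with its derivatives.

In this work we prove that the flow of [3] emerges after any start-up and from any disturbance in the Sobolev space $H^2$. To our knowledge, a DSW of the NLS equation has not previously been established for unweighted Sobolev data. We obtain neither a convergence rate nor the positions of individual crests. The piston is impenetrable, as in the asymptotic analysis of [3]; a step of finite height is not treated.

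The proof uses no Riemann–Hilbert problem. The growth rate of the Weyl solutions along a ray is shown to solve an obstacle problem of Lax–Levermore type [10], whose solution is the familiar $g$-function [11]. We then show that all limits along the ray are reflectionless. For spatial shifts this is Remling's theorem [12], and its extension to integrable flows is discussed in [13]. Our argument for rays adapts the Bernstein–Szegő approximation as used by Khrushchev [14]. Compactness comes from a trace formula of the kind found in [15].

We consider
$$i\Psi_t=-\tfrac12\Psi_{xx}+|\Psi|^2\Psi,\quad x>X(t),\qquad \Psi(X(t),t)=0, \tag{1}$$
with density $\rho=|\Psi|^2$ and momentum $\rho u=\operatorname{Im}\bar\Psi\Psi_x$. The fluid far ahead has density $\rho_R=c^2>0$. We assume only that
$$X\in C^2[0,\infty),\quad X(0)=0,\quad \dot X=v_p>0\ \text{ for } t\ge t_0,\quad \Psi(\cdot,0)-c\in H^2(0,\infty),\quad \Psi(0,0)=0. \tag{2}$$
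The dispersion parameter has been scaled out. The problem of [3] is the case $X=v_pt$, $\Psi(x,0)=c\tanh cx$, and its small dispersion limit is the long-time limit along a ray.

The periodic waves with Riemann invariants $r_1\le r_2\le r_3\le r_4$ are
$$\rho=\nu_3^2-(\nu_3^2-\nu_1^2)\,\mathrm{dn}^2\!\Big(\sqrt{\nu_3^2-\nu_1^2}\,(x-Vt-x_0);m\Big),\qquad \rho u=V\rho-\nu_1\nu_2\nu_3, \tag{3}$$
where $V=\frac14\sum r_j$, $m=(\nu_2^2-\nu_1^2)/(\nu_3^2-\nu_1^2)$ and
$$4\nu_1=r_2+r_3-r_1-r_4,\quad 4\nu_2=r_2+r_4-r_1-r_3,\quad 4\nu_3=r_3+r_4-r_1-r_2 .$$
Set $r_1=-2c$, $r_2=2c$, $r_4=2v_p+2c$ and $r_*=\max(2c,2v_p-2c)$. The Whitham velocity of $r_3$ is
$$v_3(r_3)=V+\frac{r_4-r_3}{2}\left[\frac{(r_4-r_2)E(m)}{(r_3-r_2)K(m)}-1\right]^{-1}, \tag{4}$$
with $K$, $E$ the complete elliptic integrals. Its limits at $r_4$ and $r_*$ are
$$v_s^+=2(v_p+c)-\frac{c^2}{v_p+c},\qquad 
v_s^-=\begin{cases}c+\tfrac12v_p,& v_p\le 2c,\\[1mm] v_p+2c\left[\dfrac{v_pE(4c^2/v_p^2)}{(v_p-2c)K(4c^2/v_p^2)}-1\right]^{-1},& v_p>2c.\end{cases} \tag{5}$$
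(The arXiv version of [3] prints $v_p+3c$ for the prefactor $2c$. The value quoted in its Fig. 1, and the formula in [2], agree with (5).) Finally, let $\rho_L=(c+\frac12v_p)^2$.

**Theorem.** *Under (2), problem (1) has a unique global solution that is continuous in time as an $H^2$ perturbation of $ce^{-ic^2t}$. Both $\Psi$ and $\Psi_x$ are bounded uniformly in $x$ and $t$.*

*Let $t_n\to\infty$, $x_n\ge X(t_n)$ and $x_n/t_n\to\zeta<\infty$. Along a subsequence, $\Psi(x_n+x,t_n+t)$ and its $x$-derivative converge locally uniformly in the fluid. Every such limit has the following form.*

*(i) If $\zeta\ge v_s^+$, then $\rho=\rho_R$ and $u=0$.*

*(ii) If $v_s^-<\zeta<v_s^+$, it is the wave (3), with $r_3$ the unique root of $v_3(r_3)=\zeta$ in $(r_*,r_4)$.*

*(iii) If $v_p\le2c$ and $v_p\le\zeta\le v_s^-$, it is the state $\rho=\rho_L$, $u=v_p$, or one dark soliton of speed $\zeta$ on this state. The soliton can occur only for $\zeta$ in a set, fixed by the data, whose only possible accumulation point is $v_s^-$.*

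*(iv) If $v_p>2c$ and $v_p\le\zeta\le v_s^-$, it is the wave (3) with $r_3=2v_p-2c$.*

*At the piston no subsequence is needed. As $t\to\infty$, in $C^1_{\rm loc}[0,\infty)$,*
$$\rho(X(t)+x,t)\to\begin{cases}\rho_L\tanh^2(\sqrt{\rho_L}\,x),&v_p\le2c,\\ 4\rho_R\,\mathrm{sn}^2(v_px;4\rho_R/v_p^2),&v_p>2c.\end{cases} \tag{6}$$

We first construct the solution and bound it. We then find the growth rate along a ray, for slow and for fast pistons. From it we derive a *gap condition* and a *band condition*, which together identify the limit.

From now on $x$ is measured from the piston. Write $\Psi=e^{-ic^2t}\phi$ with $\phi=\Phi+w$, where $\Phi$ is real and smooth, vanishes near $0$, and equals $c$ for $x\ge1$. Then
$$iw_t=(-\tfrac12\partial_x^2+i\dot X\partial_x)w+(|\phi|^2-c^2)\phi-\tfrac12\Phi''+i\dot X\Phi' .$$
The linear operator is self-adjoint on $D=H^2\cap H_0^1$ and is $C^1$ in $t$, so its propagator is bounded on $D$ over finite times [16]. The other terms are locally Lipschitz on $D$, with norm at most $C(\|w\|_\infty)(1+\|w\|_{H^2})$. Hence a unique solution in $C(D)\cap C^1(L^2)$ exists as long as $\|w\|_{H^1}$ stays finite.

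Let $\mathcal E=\frac12\int\big(|\phi_x|^2+(|\phi|^2-c^2)^2\big)$ and $\mathcal M=\operatorname{Im}\int(\bar\phi-c)\phi_x$. Then
$$\tfrac{d}{dt}(\mathcal E-\dot X\mathcal M)=-\ddot X\mathcal M,\quad |\mathcal M|\le C(1+\|w\|_2)\mathcal E^{1/2},\quad \tfrac{d}{dt}\|w\|_2^2\le C\|w\|_2(1+\mathcal E^{1/2}).$$
Gronwall's inequality for $\mathcal E-\dot X\mathcal M+C'(1+\|w\|_2^2)$, with $C'$ large, gives global existence.

Move the time origin to $t_0$. Set $q=\Psi e^{-iv_px-iv_p^2t/2}$, with a constant phase chosen so that $e^{iv_px}q(x,0)\to c$, and extend $q$ as an odd function of $x$. Then $q\in C(H^2_{\rm loc})\cap C^1(L^2_{\rm loc})$ solves the NLS equation on the line. Therefore the Lax pair
$$T_x=(-ik\sigma_3+Q)T,\quad T_t=\big(-ik^2\sigma_3+kQ+\tfrac i2\sigma_3(Q_x-|q|^2)\big)T,\quad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}, \tag{7}$$
has a solution with $T(0,0,k)=I$, entire in $k$. It satisfies $\det T=1$ and $T^\#=\sigma_1T^{\mathsf T}\sigma_1=\sigma_3T^{-1}\sigma_3$, where $M^\#(k)=M(\bar k)^*$. In particular $T\in SU(1,1)$ for real $k$.

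For $k\in\mathbb C_+$, the solutions of the $x$-equation that are square integrable at $\pm\infty$ are proportional at $(x,t)$ to
$$e_+=(s_+,1)^{\mathsf T},\qquad e_-=(1,s_-)^{\mathsf T}.$$
The *Schur functions* $s_\pm$ are analytic in $k$ and satisfy $|s_\pm|<1$. The Riccati equation for $s_+$ gives
$$s_+(x)=-\int_x^\infty e^{2ik(x'-x)}(q-\bar qs_+^2)\,dx'=\frac{q}{2ik}+\frac{q_x}{4k^2}+o(k^{-2}),\quad k\to i\infty, \tag{8}$$
and there is a similar equation for $s_-$. Thus $|s_\pm|\le\|q\|_\infty/\operatorname{Im}k$.

For large $\operatorname{Im}k$ the integral equation is a contraction. By Vitali's theorem, $s_\pm$ therefore depend continuously on $q$ under bounded, locally uniform convergence. We will often use that bounded harmonic functions converging in $\mathbb C_+$ have weak-$*$ convergent boundary values.

A superscript $0$ denotes values at $x=t=0$, and $p=s_+s_-$. The time evolution in (7) preserves square integrability, because its coefficients are bounded over finite times. Hence $Te^0_\pm=\alpha_\pm e_\pm$ with scalars $\alpha_\pm$, and
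$$\alpha_+\alpha_-(1-p)=1-p^0,\qquad |\alpha_\pm|^2(1-|s_\pm|^2)=1-|s^0_\pm|^2\ \text{ a.e. on }\mathbb R. \tag{9}$$
Since $s_+-\bar s_-=e_-^*\sigma_3e_+$, the *reflection modulus* $\varrho=|s_+-\bar s_-|/|1-p|\le1$ is independent of $(x,t)$ on the real axis.

We also need the matrix
$$N=\frac1{1-p}\begin{pmatrix}1+p&2s_+\\2s_-&1+p\end{pmatrix},\qquad \operatorname{Re}N=\frac{(1-|s_+|^2)e_-e_-^*+(1-|s_-|^2)e_+e_+^*}{|1-p|^2}, \tag{10}$$
where $\operatorname{Re}N=\frac12(N+N^*)$. As $\eta\downarrow0$, $\operatorname{Re}N(k+i\eta)\,dk$ converges to a positive matrix measure $\Sigma$ whose density is given by (10). Analytic factors pass through this limit, since $\eta\int\|N(k+i\eta)\|dk\to0$ on bounded intervals. From $N\sigma_3e_\pm=\mp e_\pm$ we obtain
$$N=TN^0T^\#,\qquad d\Sigma=T\,d\Sigma^0\,T^*. \tag{11}$$

Put $a=\frac12v_p-c$, $b=\frac12v_p+c$, $G_+=(a,b)$ and $G_-=(-b,-a)$. The initial data enter the rest of the proof only through three facts.

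- (A) $s^0_\pm$ continues analytically across $G_\pm$ and has modulus one there.
- (B) $\log(1-|s^0_\pm|^2)$ is locally integrable outside $\overline{G_\pm}$.
- (C) $(1+|k|)\varrho\in L^1(\mathbb R)$.

To prove them, note that oddness gives $s_-^0(k)=\overline{s^0_+(-\bar k)}$. Also, $s^0_+$ is the Schur function of $W=e^{iv_px}q(x,0)$, $x>0$, at the point $z=k-v_p/2$. Since $W\to c$, the essential spectrum on the half-line is $|z|\ge c$ by Weyl's theorem. This gives (A).

For (B) and (C) we use the sum rule method of Deift and Killip [17]. Continue $W$ to $x<0$ by a smooth function equal to $c$ for $x\le-1$, so that $W-c\in H^2(\mathbb R)$. Mark the spectral quantities of $W$ with a hat, and let $\Lambda=-\log(1-\hat\varrho^2)$ and $n=|W|^2-c^2$. When $W-c\in C_c^\infty$, the finite density trace identities [18] give
$$\begin{aligned}\int_{|z|>c}|z|(z^2-c^2)^{1/2}\Lambda\,dz+\tfrac{2\pi}3\sum_l(c^2-z_l^2)^{3/2}&=\tfrac\pi4\int\big(|W'|^2+n^2\big),\\ \int_{|z|>c}|z|(z^2-c^2)^{3/2}\Lambda\,dz-\tfrac{2\pi}5\sum_l(c^2-z_l^2)^{5/2}&=\tfrac\pi{16}\int\big(|W''|^2+n'^2+6n|W'|^2+2n^3\big),\end{aligned} \tag{12}$$
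where $z_l\in(-c,c)$ are the eigenvalues. These result from integrating the logarithm of the transmission coefficient against $z(z^2-c^2)^{1/2}$ and $z(z^2-c^2)^{3/2}$ around $\mathbb C_+$. The first identity bounds both sums, so both integrals of $\Lambda$ are bounded in terms of $\|W-c\|_{H^2}$.

Next we use the inequalities
$$\tfrac14|\hat s_+-\overline{\hat s_-}|^2\le\Lambda,\qquad -\log(1-|\hat s_+|^2)\le\Lambda-2\log|1-\hat p| .$$
The last term is bounded in $L^1_{\rm loc}$ by Jensen's inequality. The left sides are convex in the Schur functions, so the bounds on their integrals survive approximation of $W$ in $H^2$. This proves (B), and shows that $z^2(\hat s_+-\overline{\hat s_-})$ is square integrable at infinity.

The continuation of $W$ is smooth and $W(0)=0$. Integration by parts in the Riccati equation on $[-1,0]$ therefore gives $\overline{\hat s_-}=W'(0)/4z^2+O(z^{-3})$ for real $z$. Hence $d(k)=s^0_+(k)-W'(0)/4k^2$ has $k^2d$ square integrable at infinity. For large $|k|$, either $|1-p^0|\ge\frac12$ or $|d(k)|\ge\frac14$. In both cases $\varrho\le C(|d(k)|+|d(-k)|)$, and (C) follows from the Cauchy–Schwarz inequality.

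Now we bound the solution. Define
$$F_\pm=\int_0^1\frac{s_\pm\,d\tau}{1-\tau^2p},\qquad \Xi=F_+-\bar F_-,\qquad\text{so that}\quad N=\exp\begin{pmatrix}0&2F_+\\2F_-&0\end{pmatrix}.$$
Over the common denominator $|1-\tau^2p|^2$, the integrand of $\Xi$ has numerator $(s_+-\bar s_-)-\tau^2s_+\bar s_-(\bar s_+-s_-)$. Also $|1-\tau^2p|\ge\max(1-\tau,\frac12|1-p|)$. Integration in $\tau$ gives $|\Xi|\le8\varrho$.

Thus $\Xi$ is a bounded harmonic function with integrable boundary values. Splitting its Poisson integral into analytic and antianalytic parts gives
$$F_+(k)=\frac1{2\pi i}\int\frac{\Xi(k')\,dk'}{k'-k},\qquad F_-(k)=-\frac1{2\pi i}\int\frac{\overline{\Xi(k')}\,dk'}{k'-k}. \tag{13}$$
Comparing with (8) and using (C), we find
$$q=-\frac1\pi\int\Xi\,dk,\qquad q_x=\frac{2i}\pi\int k\,\Xi\,dk. \tag{14}$$
Because $\varrho$ is conserved, $q$ and $q_x$ are bounded uniformly in $x$ and $t$.

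Take a sequence $(x_n,t_n)$ as in the theorem. In the present coordinates $x_n/t_n\to\xi=\zeta-v_p\ge0$. Let $T_n=T(x_n,t_n,\cdot)$, and evaluate $s_\pm$, $p$ and $\alpha_\pm$ at $(x_n,t_n)$. Integrating (7) along the piston, where $q=0$, and then in $x$, we get
$$t_n^{-1}\log|\alpha_\pm|=\mp\operatorname{Im}(k^2+kx_n/t_n)+O(1)\quad\text{uniformly in }\mathbb C_+. \tag{15}$$
So along a subsequence $t_n^{-1}\log|\alpha_+|$ converges to a harmonic function $h$, the *growth rate*.

Harnack's inequality bounds $|1-p|$ from below on compact subsets of $\mathbb C_+$. By (9), $t_n^{-1}\log|\alpha_-|\to-h$. Since $\det(e_-,e_+)=1-p$, we also have $t_n^{-1}\log\|T_n\|\to|h|$. Extend $h$ to the lower half-plane by $h(\bar k)=h(k)$.

We use the following form of Hartogs' lemma [19]. Suppose that locally uniformly bounded subharmonic functions $f_n$ converge almost everywhere. Then the limit agrees almost everywhere with a subharmonic function $f$, and
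$$\limsup_n\sup_{\mathcal K}(f_n-f_0)\le\sup_{\mathcal K}(f-f_0)$$
for every compact $\mathcal K$ and continuous $f_0$.

Applied to $t_n^{-1}\log\|T_n\|$, the lemma shows that $|h|$ is subharmonic in $\mathbb C$. By (A) it also applies to $t_n^{-1}\log\|T_ne^0_\pm\|$ near $G_\pm$. Hence $h$ is subharmonic across $G_+$ and superharmonic across $G_-$. By (9) and (B), the boundary values of $h$ are nonnegative off $G_+$ and nonpositive off $G_-$.

Consider a point $k_0\in G_+\setminus\overline{G_-}$, where $h(k_0)\le0$. If $h(k_0)<0$, then $-h=|h|$ is also subharmonic nearby, so $h$ is harmonic there. If $h(k_0)=0$, the means of $|h|$ over small discs about $k_0$ tend to zero. Subharmonicity of $|h|$ then makes $h$ continuous at $k_0$. The set $G_-\setminus\overline{G_+}$ is treated in the same way.

It follows that $h$ is continuous except possibly at $\pm a,\pm b$, and that at all other real $k$
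$$\begin{aligned}&h(k)\ge0\text{ if }k\notin G_+,&&h\text{ is subharmonic near }k\text{ if }k\in G_+\text{ or }h(k)>0,\\ &h(k)\le0\text{ if }k\notin G_-,&&h\text{ is superharmonic near }k\text{ if }k\in G_-\text{ or }h(k)<0.\end{aligned} \tag{16}$$

There is at most one such even function that is harmonic off $\mathbb R$ and has $h+\operatorname{Im}(k^2+\xi k)$ bounded in $\mathbb C_+$. Indeed, if $h_1(k)>h_2(k)$ at a real point other than $\pm a,\pm b$, then (16) makes $h_1$ subharmonic and $h_2$ superharmonic near it. So $\max(h_1-h_2,0)$ is bounded and subharmonic outside four points, and hence constant. It vanishes for large real $k$.

It therefore suffices to exhibit a solution $h=-\operatorname{Im}g$ in $\mathbb C_+$ with $g=k^2+\xi k+O(1)$. In each case we also specify a monic quartic $R$, with roots $(v_p-r_j)/2$ and $\sqrt R\sim k^2$.

*Ahead of the shock*, in case (i), take $r_3=r_4$ and
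$$R=(k+b)^2(k-a)(k-b),\qquad g=(k+\xi+\tfrac12v_p)\sqrt{(k-a)(k-b)} .$$
Then $h<0$ on $G_+$, because $\xi>c$, and $h=0$ on the rest of the axis. Condition (16) holds if $g'\ge0$ on $(-b,a)$. With $z=\frac12v_p-k$, this reads $\zeta\ge2z-c^2/z$ for $c<z<v_p+c$, which is exactly $\zeta\ge v_s^+$.

*Behind the shock of a slow piston*, in case (iii), we have $a\le-\xi\le-a$. Replace both $r_2$ and $r_3$ by $v_p+2\xi$, and take
$$R=(k+\xi)^2(k^2-b^2),\qquad g=(k+\xi)\sqrt{k^2-b^2}.$$
Then $h$ is harmonic across $(-b,b)$. It is positive on $(-b,-\xi)\subset G_-$ and negative on $(-\xi,b)\subset G_+$, so (16) holds.

In the two remaining cases let $\mu=(v_p-r_3)/2$ and $R=(k+b)(k-\mu)(k-a)(k-b)$. Let $V_0=V-v_p=-(a+\mu)/2$. Choose $P_1=k^2+V_0k+\text{const}$ so that $P_1/\sqrt R$ has zero integral over $(a,b)$. There is no residue at infinity, so its integral over $(-b,\mu)$ also vanishes. Set
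$$g=\int_b^k\frac{P\,dk}{\sqrt R},\qquad P=\tfrac12R'+(\xi-V_0)P_1. \tag{17}$$
Then $h=0$ on the axis outside $(-b,\mu)$ and $(a,b)$. Both $P_1$ and the cubic $P$ change sign in each of these two intervals.

To see when $P(\mu)=0$, let $L(\mu)=\int_a^b|R|^{-1/2}dk=2K(m)[v_p(b-\mu)]^{-1/2}$. Integrating
$$\frac{d}{dk}\frac{\sqrt R}{k-\mu}=\frac1{\sqrt R}\Big[P_1(k)-P_1(\mu)-\frac{R'(\mu)}{2(k-\mu)}\Big]$$
over $(a,b)$ gives $P_1(\mu)=-R'(\mu)L'/L$. Thus $P(\mu)=0$ exactly when $\xi=V_0+L/(2L')$. By the formula for $dK/dm$, this is $\zeta=v_3(r_3)$.

*Inside the shock*, in case (ii), the equation $v_3(r_3)=\zeta$ has a root by continuity. For this root $-b<\mu<-|a|$, and the third zero of $P$ is $\mu$. Hence $P<0$ on $(\mu,a)$, where the normal derivative of $h$ is $P|R|^{-1/2}$. So $h$ is superharmonic across that interval.

*Behind the shock of a fast piston*, in case (iv), we have $\mu=-a<0$ and $V_0=0$. Here $P_1$ is even and $P_1(\pm a)<0$. Therefore
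$$P(-a)=(\zeta-v_s^-)P_1(-a)\ge0,\qquad P(a)=\tfrac12R'(a)+\xi P_1(a)<0 ,$$
and the third zero of $P$ lies in $[-a,a)$. The interval $(-a,a)$ meets neither $G_+$ nor $G_-$.

In both cases $P$ changes sign once in $(-b,\mu)$, from negative to positive, and once in $(a,b)$, in the same direction. Along these intervals $h'=-P|R|^{-1/2}$ and $h'=P|R|^{-1/2}$ respectively. So $h>0$ on the first and $h<0$ on the second, and (16) holds.

Distinct quartics above give distinct functions $h$. Uniqueness therefore also shows that $v_s^-<v_s^+$ and that the root in (ii) is unique. In all four cases $h=0$ on the *bands*, the real intervals where $R>0$. Every point of the *gaps*, where $R<0$, lies in $G_+\cap\{h<0\}$ or in $G_-\cap\{h>0\}$.

Pass to a subsequence along which the Schur functions converge, and label the limits by $\infty$. The *gap condition* is
$$\Sigma^\infty=0\quad\text{on the gaps.} \tag{18}$$
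On $G_+$, fact (A) gives $(\sigma_3e^0_+)^\#N^0\sigma_3e^0_+=1-s_+^{0\#}s^0_+=0$. Hence $d\Sigma^0=\frac12e^0_+e_+^{0*}\,d\operatorname{tr}\Sigma^0$ there. By (11), the trace of $d\Sigma$ at $(x_n,t_n)$ is $\frac12\|T_ne^0_+\|^2\,d\operatorname{tr}\Sigma^0$. By Hartogs' lemma this tends to zero exponentially on compact subsets of $G_+\cap\{h<0\}$. The same argument applies on $G_-\cap\{h>0\}$, which proves (18).

The *band condition* is
$$s^\infty_+=\overline{s^\infty_-}\quad\text{a.e. on the bands.} \tag{19}$$
Fix a band point $k_0\ne\pm a,\pm b$ with $g'(k_0)\neq0$. Take a small interval $J=(k_0-\delta,k_0+\delta)$ such that $h$ has one sign above $\bar J$, up to and including the semicircle $\gamma$ with diameter $J$. We treat $h<0$, noting that $J$ misses $G_+$. If $h>0$, then $J$ misses $G_-$ by (16), and conjugation by $\sigma_1$ exchanges the labels $\pm$ in what follows.

Replace $s_+$ by zero in $N(x_n,t_n)$ and transport the result back to the origin:
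$$\tilde N_n=T_n^{-1}\begin{pmatrix}1&0\\2s_-&1\end{pmatrix}(T_n^\#)^{-1}=N^0-\frac{2s_+}{(1-p)\alpha_-^2}\,e^0_-e_-^{0\mathsf T}\sigma_1. \tag{20}$$
For each $n$ this matrix is analytic and locally bounded up to the real axis. By (9), almost everywhere on the axis,
$$\operatorname{Re}\tilde N_n\ge\frac{e^0_-e_-^{0*}}{|\alpha_-|^2}\ge(1-2\operatorname{Re}p)\,\beta\,e^0_-e_-^{0*},\qquad \beta=\frac{1-|s^0_+|^2}{|1-p^0|^2}. \tag{21}$$
The weight $\beta$ is locally integrable by (10), and positive a.e. on $J$ by (B). On $\gamma$, (9) and Harnack's inequality give
$$\|N^0-\tilde N_n\|\le C|\alpha_+|^2(\operatorname{Im}k)^{-2}.$$

Let $0\le\chi\in C_c(J)$ and $\omega(k)=(\delta^2-(k-k_0)^2)^2$. For small fixed $\epsilon>0$, define the entire functions
$$\chi_n(k)=\omega(k)\sqrt{\frac{\epsilon t_n}\pi}\int\frac{\chi(k')}{\omega(k')}\,e^{-\epsilon t_n(k-k')^2}dk' .$$
They are nonnegative on $J$ and converge uniformly to $\chi$ there.

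Near the ends of $\gamma$, $\chi_n/\omega$ is exponentially small, at a fixed rate on all sufficiently short end arcs. Hartogs' lemma gives $|\alpha_+|\le e^{t_n(|h|+o(1))}$, and $h$ vanishes at the ends. The factor $\omega$ cancels $(\operatorname{Im}k)^{-2}$. So the integrand $\chi_n(N^0-\tilde N_n)$ tends to zero uniformly on end arcs whose length can be fixed independently of $n$.

For the rest of $\gamma$ we use that $h\le-c_1\operatorname{Im}k$ on $\gamma$ for some $c_1>0$, when $\delta$ is small, because $g'(k_0)\ne0$. Also $|\chi_n|\le C\sqrt{t_n}\,e^{\epsilon t_n(\operatorname{Im}k)^2}$. If $\epsilon\delta<c_1$, the integrand is exponentially small there as well. Thus $\int_\gamma\chi_n(N^0-\tilde N_n)\,dk\to0$, and Cauchy's theorem yields
$$\int_J\chi_n\operatorname{Re}\tilde N_n\,dk\to\int_J\chi\,d\Sigma^0 .$$

Insert (21) and use the weak-$*$ convergence of $p$. We obtain
$$(1-2\operatorname{Re}p^\infty)\,\beta\,e^0_-e_-^{0*}\,dk\le d\Sigma^0\quad\text{on }J.$$
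Now compare densities, using (10), on a vector orthogonal to $e^0_+$. The vectors $e^0_\pm$ are independent a.e., so $\operatorname{Re}p^\infty\ge0$ a.e. on $J$.

This argument is unchanged if $T_n$ is multiplied on the left by a constant matrix in $SU(1,1)$. That operation moves $s_+$ and $\bar s_-$ by a common automorphism of the disc, and changes $\alpha_\pm$ by factors bounded above and below. Hence, a.e. on $J$,
$$\operatorname{Re}\left[\frac{s_+^\infty-\theta}{1-\bar\theta s_+^\infty}\cdot\frac{s_-^\infty-\bar\theta}{1-\theta s_-^\infty}\right]\ge0 ,$$
first for a countable dense set of $\theta$ in the open disc and then for all of them. If $s^\infty_+\ne\overline{s^\infty_-}$, choose $\theta$ on the hyperbolic geodesic strictly between these two points. The product is then negative, a contradiction. This proves (19).

It remains to identify the limiting flow. The translates $q(x_n+x,t_n+t)$ are uniformly Lipschitz in $x$. By the equation they are also equicontinuous in $t$. A subsequence therefore converges locally uniformly to a bounded weak solution, which we again call $q$.

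The Schur functions converge to those of this limit, also when evaluated along any convergent sequence of points $(x,t)$. By (14), (C) and $|\Xi|\le8\varrho$, the $x$-derivatives then converge locally uniformly. Conditions (18) and (19) hold at every $(x,t)$, since bounded shifts do not change $\xi$.

By (19), $\Xi=0$ on the bands. By (13), $N$ then continues analytically across the bands with Hermitian values, and is analytic at infinity. By (18), it continues across the gaps with anti-Hermitian values. Thus $\sqrt R\,N$ extends by reflection to the plane minus the roots of $R$. These singularities are removable, because $\|N\|\le C/|\operatorname{Im}k|$ locally and $\sqrt R$ vanishes at them. Hence
$$\sqrt R\,N=\begin{pmatrix}f&\ell\\ \ell^\#&f\end{pmatrix},\qquad f^2-\ell\ell^\#=R,\qquad \ell_x=-2ik\ell+2qf, \tag{22}$$
where $f$ is a real monic quadratic in $k$ and $\ell$ is linear. The last equation follows from (7) and (11).

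With $V_0=V-v_p$ in all cases, put $q=e^{iV_0x}\varphi$ and $\kappa=k+V_0/2$. Then $R=\kappa^4+A_2\kappa^2+A_1\kappa+A_0$ has roots $\kappa_j=(V-r_j)/2$. Matching powers of $\kappa$ in (22) gives
$$f=\kappa^2+\tfrac12(\rho+A_2),\quad \varphi_{xx}=2(\rho+A_2)\varphi,\quad \operatorname{Im}\bar\varphi\varphi_x=A_1,\quad |\varphi_x|^2=(\rho+A_2)^2-4A_0 .$$
By the second relation, the NLS equation reduces to $i(\varphi_t+V_0\varphi_x)=(\frac12V_0^2-A_2)\varphi$. So the limit is a traveling wave with laboratory speed $V$. The same relations give
$$\rho_x^2=4\mathcal Q(\rho),\qquad \rho_{xx}=2\mathcal Q'(\rho),\qquad \mathcal Q=\rho[(\rho+A_2)^2-4A_0]-A_1^2 .$$
This $\mathcal Q$ is the resolvent cubic of $R$. Its roots are $(\kappa_1+\kappa_j)^2$ for $j=4,3,2$, that is $\nu_1^2,\nu_2^2,\nu_3^2$, and $A_1=-\nu_1\nu_2\nu_3$.

In cases (ii) and (iv) the roots are distinct, and the only bounded solutions are (3). In case (i), $\nu_1=\nu_2=c$, which gives the fluid at rest. In case (iii), $\nu_2=\nu_3=b$ and $V=\zeta$, which gives the plateau or the dark soliton.

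Suppose in case (iii) that $-\xi\in G_+\cap G_-$ is not a zero of $1-p^0$. Then $\Sigma^0$ vanishes near $-\xi$, and by (11) so does $\Sigma^\infty$. Hence $f=0$ at $k=-\xi$, and $\rho$ is constant. The zeros of $1-p^0$ are isolated in $(a,-a)$, which proves the last assertion of (iii).

Finally, for $x_n=0$ the limit vanishes at $x=0$ for all $t$. This selects the black soliton in case (iii) and fixes $x_0$ in case (iv), where $\nu_1=0$, $\nu_2=2c$ and $\nu_3=v_p$. The limiting density is therefore unique and is given by (6). The theorem is proved. ∎

Several consequences follow. The relations $\nu_1=0$ and $V=v_p$ in case (iv) are the vacuum and traveling wave velocity conditions assumed in [3]. They hold because, for $v_p>2c$, the incoming fluid and its mirror image have disjoint gaps $G_\pm$, placed symmetrically about $k=0$.

The convergence in (iv) is in $C^1$ and holds along all sequences, so the near-vacuum points can be counted. Fix $0<\eta<4\rho_R$. The number of intervals between the piston and the trailing edge on which $\rho<\eta$ is
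$$N_{vac}(t)=\frac{(v_s^--v_p)\,v_p}{2K(4\rho_R/v_p^2)}\,t+o(t).$$
This proves the linear growth predicted in [3], with a rate independent of the start-up.

For the data of [3] with $v_p<2c$, the plateau contains no further solitons. Solving (7) at $t=0$ gives $s^0_+=(z-\sqrt{z^2-c^2})/(z+\sqrt{z^2-c^2})$, which is one-to-one on $G_+$. So $p^0=1$ only at $k=0$, and the limit is the constant state for all $v_p<\zeta<v_s^-$.

The force on the piston is the momentum flux there, $\mathcal F(t)=\frac12|\Psi_x|^2$. It converges without time averaging:
$$\lim_{t\to\infty}\mathcal F(t)=\begin{cases}\frac12\big(\sqrt{\rho_R}+\frac12v_p\big)^4,&v_p\le2\sqrt{\rho_R},\\[1mm] 2\rho_Rv_p^2,&v_p\ge2\sqrt{\rho_R}.\end{cases} \tag{23}$$
At the critical speed this function and its first derivative are continuous, while its second derivative drops from $6\rho_R$ to $4\rho_R$. Above the critical speed, (23) is exactly the force exerted by free particles reflected elastically from the piston.

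In the viscous piston problem with the same pressure law $\frac12\rho^2$, a shock of speed $v_s$ forms, and the jump conditions give the force $\frac12\rho_R^2+\rho_Rv_pv_s$ [20]. There $v_s/v_p\to1$ for a fast piston, so the viscous force is asymptotically half of (23).

The analysis shows that dissipation is not needed for the piston flow to forget how it began. Apart from phases and isolated dark solitons on the plateau, its local long-time form depends only on $v_p$ and $\rho_R$.

---

[1] A. Bendahmane, G. Xu, M. Conforti, A. Kudlinski, A. Mussot, and S. Trillo, Nat. Commun. **13**, 3137 (2022).

[2] P. Schüttelkopf *et al.*, arXiv:2608.17668.

[3] M. A. Hoefer, M. J. Ablowitz, and P. Engels, Phys. Rev. Lett. **100**, 084504 (2008); arXiv:0710.2634.

[4] G. A. El, A. M. Kamchatnov, V. V. Khodorovskii, E. S. Annibale, and A. Gammal, Phys. Rev. E **80**, 046317 (2009).

[5] A. M. Kamchatnov and S. V. Korneev, JETP **110**, 170 (2010).

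[6] R. Jenkins, Nonlinearity **28**, 2131 (2015).

[7] D.-S. Wang and P. Yan, arXiv:2305.12968.

[8] S. Fromm, J. Lenells, and R. Quirchmayr, arXiv:2104.03714.

[9] E. Fan, Z. Wang, and Y. Zhang, arXiv:2606.26911.

[10] P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. **36**, 253 (1983). For subharmonic growth rates of Dirac operators under spatial shifts, see B. Eichinger, E. Gwaltney, and M. Lukić, arXiv:2012.12889.

[11] P. Deift, S. Venakides, and X. Zhou, Int. Math. Res. Not. **1997**, no. 6, 285.

[12] C. Remling, Ann. of Math. **174**, 125 (2011), building on S. V. Breimesser and D. B. Pearson, Math. Phys. Anal. Geom. **3**, 385 (2000).

[13] C. Remling, arXiv:1406.1481; S. Kotani, arXiv:1304.6785.

[14] S. Khrushchev, J. Approx. Theory **108**, 161 (2001).

[15] S. Clark and F. Gesztesy, Trans. Amer. Math. Soc. **354**, 3475 (2002); C. Remling, arXiv:2412.01599.

[16] T. Kato, J. Math. Soc. Japan **5**, 208 (1953).

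[17] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

[18] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part One, Chap. I.

[19] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.

[20] R. Courant and K. O. Friedrichs, *Supersonic Flow and Shock Waves* (Interscience, 1948).
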